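\documentclass[pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{An infinite comb of density waves for bosons on an eight-fold quasicrystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ultracold atoms can now be held in eight-fold symmetric optical lattices, and mean-field calculations on small clusters predict density waves that break the symmetry of such a lattice. Here, we treat the extended Bose-Hubbard model on the infinite Ammann-Beenker tiling without a mean-field approximation, for strong nearest-neighbour repulsion and weak tunnelling $J$. In this regime the Gutzwiller method gives a checkerboard with $\nu$ atoms on every second site. We prove that arbitrarily weak tunnelling replaces this plateau by an infinite comb of gapped density waves, with densities exactly $\frac{\nu}{2}[1-(1+\sqrt2)^{-2k}]$. These phases break no symmetry, and they fill all but a vanishing fraction of the phase diagram as $J\to0$. Their boundaries are found asymptotically in closed form, with successive values of $J$ differing by a factor of $\sqrt3$. The density falls short of $\nu/2$ by an amount of order $J^\sigma$, where $\sigma=4\ln(1+\sqrt2)/\ln3\approx3.209$.
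\end{abstract}

\maketitle

\section{Introduction}

In a quasicrystal every finite pattern recurs, although the structure never repeats as a whole \cite{Baake}. Eight-fold optical potentials have brought this geometry to ultracold gases \cite{Viebahn}, and a Bose glass has since been observed in them \cite{Yu}. For contact interactions there are now Monte Carlo phase diagrams \cite{Gautier,Zhu}, tight-binding models \cite{Gottlob}, and mean-field studies of tilings \cite{Johnstone2021}.

Less is known when atoms on different sites repel. Johnstone, \"Ohberg and Duncan \cite{Johnstone2019} applied the Gutzwiller method to a finite cluster of minima of the eight-fold potential. They found a comb-like set of density wave lobes, and density waves with reduced or no rotational symmetry. They attributed both to the varying coordination number. Later work has used the vertices of the Ammann-Beenker tiling. It includes mean-field calculations on a patch of 301 sites \cite{Pebam}, and finite-temperature Monte Carlo simulations of up to 1393 sites with the short diagonals also coupled \cite{Ciardi}. Such studies leave open which density waves exist in the infinite quantum system, and whether they break a symmetry.

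On the square lattice the checkerboard is known to survive weak tunnelling \cite{BKU,Ueltschi}. The closest rigorous results on quasicrystals are classical. Mazel, Stuhl and Suhov \cite{Mazel} showed that the hard-core gas on the Penrose tiling has a unique densest packing, which is denser than a checkerboard. This cannot happen on the Ammann-Beenker tiling, which has perfect matchings, as shown by Lloyd \emph{et al.} \cite{Lloyd}. They also found closed curves of every size, called pseudomembranes, that are crossed by exactly one dimer (see also Ref.~\cite{Biswas}). The chains and walls used below are close relatives of their stars, ladders and pseudomembranes.

In this work, we will determine the quantum ground states of the infinite tiling at strong repulsion and weak tunnelling. The mechanism is that certain closed domain walls cost one occupied site however large they are, while virtual tunnelling lowers their energy in proportion to their length. We will first solve a weighted packing problem by an exact decimation, and then reduce the second-order energy to this problem. All higher orders will be controlled by a local unitary transformation, as in Ref.~\cite{DFFR}, and a cluster expansion adapted from Yarotsky \cite{Yarotsky}. We will finish by including position dependent site energies. No numerical input is used.

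\section{The quasicrystalline lattice}
\label{sec:lattice}

We use the cut-and-project description of the tiling \cite{Baake,Jagannathan}. Let $\lambda=1+\sqrt2$, $\kappa=1/(2\lambda)$ and $\e_j=(\cos\frac{j\pi}{4},\sin\frac{j\pi}{4})$, with $j$ taken modulo 8. A point $x\in\mathbb{Z}^4$ has position $\sum_{j=0}^3x_j\e_{3j}$ and perpendicular coordinate $\p=\mathbf{o}+\sum_{j=0}^3x_j\e_j$. It is a site if $p_j=\p\cdot\e_j<\lambda/2$ for all $j$. We label sites by $\p$, and bond two sites when they differ by some $\e_j$. The resulting graph $G$ is bipartite.

We assume $\mathbf{o}\cdot\e_j\notin\frac12+\mathbb{Z}+\mathbb{Z}/\sqrt2$, which excludes borderline cases. The choice $\mathbf{o}=0$ gives a tiling with a centre of eight-fold symmetry. We will use the standard fact that the frequency of sites with $\p$ in a polygon is proportional to its area, and is the same on both sublattices \cite{Baake}.

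Define the rank of a site as the number of $j$ with $p_j>1/2$. Sites of rank $0,1,2,3$ have type $\tH,\tD,\tE,\tF$ respectively. Those of type $\tH$ are called hubs, and a hub with $z$ neighbours has type $\tH_z$. A step along $\e_j$ adds $1$ to $p_j$ and $1/\sqrt2$ to $p_{j\pm1}$. Hence $\p+\e_j$ is a site exactly when $p_j<\kappa$ and $p_{j\pm1}<1/2$, and its rank is
\begin{equation}
[p_j>-\tfrac12]+\sum_\pm[p_{j\pm1}>-\kappa]+[|p_{j+2}|>\tfrac12],
\end{equation}
where a bracket is 1 if its condition holds and 0 otherwise. After rotating or reflecting the labels $j$ we may assume $p_0\ge p_1\ge p_7\ge p_2\ge0$, which implies $p_7\ge p_0/\lambda$ and $p_2\le p_1/\lambda$. Table~\ref{tab} then follows by substitution. Numbered directions at a site always refer to these labels.

\begin{table}[t]
\caption{The type of $\p+\e_j$ for each type of $\p$. A blank means that there is no bond.}
\label{tab}
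\begin{ruledtabular}
\begin{tabular}{llcccccccc}
 & Condition & 0&1&2&3&4&5&6&7\\ \hline
$\tF$ & $p_7>\frac12$ &&&&$\tE$&$\tH$&$\tD/\tE$&&\\
$\tE$ & $p_1>\frac12>p_7$ &&&&$\tF$&$\tH$&$\tH/\tD$&$\tF$&\\
$\tD$ & $p_0>\frac12>p_1$ &&&$\tF$&$\tE$&$\tH$&$\tE$&$\tF$&\\
$\tH_5$ & $p_0<\frac12,\ p_7>\kappa$ &&&$\tE$&$\tE$&$\tD$&$\tE$&$\tE$&\\
$\tH_6$ & $p_1>\kappa>p_7$ &&&$\tF$&$\tE$&$\tE$&$\tE$&$\tE$&$\tF$\\
$\tH_7$ & $p_0>\kappa>p_1$ &&$\tF$&$\tF$&$\tE$&$\tF$&$\tE$&$\tF$&$\tF$\\
$\tH_8$ & $p_0<\kappa$ &$\tF$&$\tF$&$\tF$&$\tF$&$\tF$&$\tF$&$\tF$&$\tF$
\end{tabular}
\end{ruledtabular}
\end{table}

The map $\p\mapsto\lambda\p$ takes the hubs onto the sites of another Ammann-Beenker graph $G'$, and the types $\tH_5,\tH_6,\tH_7,\tH_8$ become $\tF,\tE,\tD,\tH$. Two hubs are bonded in $G'$ when they differ by
\begin{equation}
\e_j/\lambda=\e_{j+1}+\e_{j-1}-\e_j .
\label{eq:infl}
\end{equation}
Their ranks in $G'$ then differ, and we say that the one of smaller rank is above the other. Iterating gives graphs $G_0=G$, $G_1=G'$, $G_2,\dots$. We will need four local facts.

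\emph{(a) Rims and cells.} The bonds $\tF\tE$ and $\tF\tD$ meet each non-hub twice, so they form disjoint chains. The rim of a hub $u$ consists of its $\tF$ neighbours and the chain bonds at them, with their end points. If $u+\e_j$ has type $\tF$, its chain neighbours are $u+\e_j+\e_{j\pm3}$. When $u+\e_{j\pm3}$ has type $\tF$, this neighbour has two $\tF$ bonds whose directions differ by 3, so it has type $\tE$. Otherwise it is adjacent to the $\tE$ site $u+\e_{j\pm3}$, and so has type $\tD$. The rims are therefore
\begin{equation}
\begin{aligned}
&\tH_5:\ \text{empty}, && \tH_6:\ \mathsf{DFEFD},\\
&\tH_7:\ \tD(\tF\tE)^4\tF\tD, && \tH_8:\ \text{the ring }(\tF\tE)^8 .
\end{aligned}
\end{equation}
Each $\tF$ or $\tE$ site lies on one rim, each $\tD$ site ends two rims, and every chain has at least eight sites. A hub together with its rim is a cell.

\emph{(b) Neighbouring cells.} Let $u=v+\e_l/\lambda$ be above $v$. Comparing rows $\tE$, $\tD$ of the table with rows $\tH_6$, $\tH_7$, or using row $\tH_8$, shows that $u+\e_l$ has type $\tF$. By Eq.~\eqref{eq:infl}, its two chain neighbours on the rim of $u$ are $v+\e_{l\pm1}$. We have $l=3,4,5$ for $v$ of type $\tH_5$, $l=4,5$ for $\tH_6$, and $l=4$ for $\tH_7$. These pairs thus contain every neighbour of $v$ that is not of type $\tF$. In particular, each $\tD$ site is adjacent to one $\tH_5$ hub, and it ends the rims of the two chain neighbours of that hub in $G'$.

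\emph{(c) The bonds $\tD\tE$.} By (a), the $\tE$ sites in directions $4,5$ from an $\tH_6$ hub, or $3,5$ from an $\tH_7$ hub, are adjacent to the ends of its rim. Every $\tD\tE$ bond arises exactly once in this way, since at a $\tD$ site the rim leaving in direction 2 gives the bond in direction 5, and that leaving in direction 6 gives direction 3. The two $\tE$ neighbours of a $\tD$ site $\p$ have the common neighbour $\p+\sqrt2\e_4$, which has rank 3 because $1/2<p_0<1/\sqrt2$ and $p_1,p_7<1/2$.

\emph{(d) Rhombi.} If $\p$ has type $\tE$, the bond criterion shows that $\p+\e_4+\e_5$ is a site. With $\p$, $\p+\e_4$ and $\p+\e_5$ it forms the rhombus of $\p$. If $\p+\e_5$ has type $\tD$, then this fourth corner has type $\tF$, by (a) and (c).

A packing is a function $s_i\in\{0,1\}$ with no two adjacent sites occupied. A wall is a bond with both ends vacant. Given packings $s$ on $G$ and $s'$ on $G'$, we call the cell of $u$ perfect if $s=1-s'_u$ on its $\tF$ sites and $s=s'_u$ on all its other sites. Suppose that $s'$ is empty, or alternates along every chain of $G'$. By (b), there is then a unique $s$ for which all cells are perfect, called the lift of $s'$. It is a packing by (b) and (c), and it alternates along chains.

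For $k\ge1$, let $P^k$ be the empty packing on $G_k$, let $P^j$ be the lift of $P^{j+1}$, and write $P=P^0$. These are the patterns of the density waves. Hubs have frequency $\lambda^{-2}$ and a lift occupies half of the other sites, so $P$ occupies a fraction $(1-\lambda^{-2k})/2$ of $G$.

\section{Model}
\label{sec:model}

We consider the extended Bose-Hubbard model $\hat H=\En_0-J\hat T$ on $G$, where
\begin{equation}
\begin{aligned}
\En_0&=\sum_i\Big[\frac U2\hat n_i(\hat n_i-1)-\mu\hat n_i\Big]+V\sum_{\langle i,j\rangle}\hat n_i\hat n_j,\\
\hat T&=\sum_{\langle i,j\rangle}\big(\hat b_i^\dagger\hat b_j+\hat b_j^\dagger\hat b_i\big),
\end{aligned}
\end{equation}
and each bond is counted once. As in Ref.~\cite{Johnstone2019}, occupations are limited to an arbitrary finite $n_{\max}$. We fix $U,V>0$, an integer $1\le\nu\le n_{\max}$, and a compact interval $\mathcal I$ of chemical potentials on which
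\begin{equation}
(\nu-1)U<\mu<\nu U,\qquad V>\min(U,\mu).
\label{eq:regime}
\end{equation}
This includes every filling when $V>U$, and hard-core bosons with $0<\mu<V$. An isolated site prefers $\nu$ atoms, with binding energy $\xi=\nu\mu-U\nu(\nu-1)/2$. The letters $c,C$ denote positive constants, which may change between lines and depend only on $U,V,n_{\max}$ and $\mathcal I$.

Put $\theta=[1+(\nu-1)U/V]/\nu\in(0,1]$ and $g_q=q/(q-\theta)$ for $q\ge2$, and let
\begin{equation}
K=24g_2-7g_3-8g_4-8g_5-4g_6+3g_7 .
\end{equation}
The coefficients sum to zero, so $K>24(g_2-1)-27(g_3-1)>0$. For $\nu=1$ we have $K=233/15$. Finally, define
\begin{equation}
t=\frac{KJ^2}{108V},\qquad \xi_k=4\cdot3^{k-1}t,\qquad \sigma=\frac{4\ln\lambda}{\ln3}.
\label{eq:t}
\end{equation}

A low-energy sequence is a sequence of states on growing discs $\Lambda$ whose energy exceeds the minimum by $o(|\Lambda|)$. This covers ground states with any boundary conditions, and those selected by a vanishing symmetry-breaking field.

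\medskip
\noindent\textbf{Theorem.} \emph{There are $J_0,c,C>0$ such that the following holds for $0<J<J_0$ and $\mu\in\mathcal I$. Suppose that, for some integer $k$,}
\begin{equation}
\delta:=\min(\xi-\xi_k,\ \xi_{k+1}-\xi)\ge CJ^{4-\sigma}.
\label{eq:lobe}
\end{equation}

\emph{(i) The infinite system has a ground state $\omega$ with gap at least $c\delta J^\sigma$ and exponentially decaying connected correlations. It has every symmetry of the tiling, and its density on each sublattice is exactly}
\begin{equation}
\rho_k=\frac\nu2\big(1-\lambda^{-2k}\big).
\end{equation}

\emph{(ii) In every low-energy sequence,}
\begin{equation}
\frac1{|\Lambda|}\sum_i\big[\langle\hat O_i\rangle-\omega(\hat O_i)\big]\to0
\end{equation}
\emph{for all uniformly bounded observables $\hat O_i$ supported in $\Lambda$ within a fixed distance of $i$. Thus no symmetry is broken by an extensive order parameter.}

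\emph{Whether or not Eq.~\eqref{eq:lobe} holds, any limiting density $\rho$ of a low-energy sequence obeys}
\begin{equation}
cJ^\sigma\le\nu/2-\rho\le CJ^\sigma .
\label{eq:deficit}
\end{equation}

A gap $\Gamma$ means that $\omega(\hat A^\dagger[\hat H,\hat A])\ge\Gamma[\omega(\hat A^\dagger\hat A)-|\omega(\hat A)|^2]$ for all local $\hat A$. In the proof, Fock configurations $n$ differ from $\nu P$ at finitely many sites, and energies are measured from that of $\nu P$. We begin with two observations.

First, each $n$ can be turned into $\nu s$, with $s$ a packing, so that
\begin{equation}
\En_0(n)\ge\En_0(\nu s)+c\Delta_*,
\label{eq:reduce}
\end{equation}
where $\Delta_*$ is the number of sites changed. Take an adjacent occupied pair. If $V>\mu$, emptying one site gains at least $V-\mu$. If $V>U$, we move all the atoms of the pair to whichever of the two sites is repelled less by the remaining atoms, as in Ref.~\cite{Motzkin}. This gains at least $V-U$, and the cut-off may be ignored in these intermediate steps. When no such pair is left we set every non-zero occupation to $\nu$, which gains at least $c$ per change.

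Second, call a site regular if it holds $0$ or $\nu$ atoms, none of its bonds has both ends occupied, none of its chain bonds is a wall, and, if vacant, it has at least two occupied neighbours. Let $B$ count the irregular sites. Regular configurations are rigid. Suppose that two configurations differ on at most six sites, and that both are regular within distance 3 of those sites. Then they are equal. Indeed, a difference at a chain site would extend to seven sites of that chain, and a regular hub is occupied exactly when its neighbours are all vacant.

\section{Exact decimation}
\label{sec:dec}

In this section $t>0$ is arbitrary, $\xi_k=4\cdot3^{k-1}t$, and we assume only $\delta>0$ and $k\ge4$. Give the sites of $G_j$ the weights $w=\xi-t_j\chi$, where $t_j=3^jt$ and
\begin{equation}
(\chi_\tF,\chi_\tE,\chi_\tD,\chi_\tH)=(4,7,10,12).
\end{equation}
Let $W_j(s)=-\sum_iw_i(s_i-P^j_i)$. We will show that $P$ minimises $W_0$, with a penalty for every departure from it. Primes refer to the next level.

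Share each $\tD$ site equally between its two cells. Let $Z_u$ be the number of walls on the rim of $u$, and $Y_u$ the number of its occupied $\tD$ and $\tE$ sites. Every other rim bond has exactly one occupied end, and $w_\tF-w_\tE=(w_\tF-w_\tD)/2=3t_j$. Up to a constant, the cell therefore contributes
\begin{equation}
h_u=-w_\tH s_u+\tfrac12w_\tF Z_u+3t_jY_u
\label{eq:cell}
\end{equation}
to $W_j$. The four rims contain $0,3,6,8$ sites of type $\tD$ or $\tE$, and these numbers equal $\chi'_u-4$. A perfect cell thus has $h_u=-w'_us'_u$, so the weights reproduce themselves with $t_j$ tripled.

Let $j\le k-2$, so that $w_\tH\ge\xi-\xi_k\ge\delta$, and take any packing $s$ on $G_j$. We first fill every vacant hub that has no occupied neighbour, gaining $w_\tH$ each time. We then set $s'_u=1$ if $u$ is occupied and is not above an occupied hub, and $s'_u=0$ otherwise. This is a packing on $G_{j+1}$. It agrees with $P^{j+1}$ far away, since by (b) every vacant hub of $P^j$ has an occupied neighbour.

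After the filling, the remainder $r_u=h_u+w'_us'_u$ has three cases. If $s_u=0$, then $r_u\ge w_\tF Z_u/2$. If $s_u=s'_u=1$, each vacant $\tD$ or $\tE$ site ends a wall of the rim, so $r_u\ge(w_\tF/2-3t_j)Z_u$. If $s_u=1$ and $s'_u=0$, then by (b) both chain neighbours of some $\tF$ site are vacant. One of them has type $\tE$, so $Z_u\ge3$, and $r_u\ge w_\tF Z_u/2-w_\tH$. In all cases
\begin{equation}
r_u\ge w_\tH Z_u/6 .
\end{equation}

A cell with $Z_u=0$ is now perfect, unless its hub is vacant while all its $\tD$ and $\tE$ sites are occupied. That hub was not filled, so it has type $\tH_6$ or $\tH_7$ and an occupied $\tE$ neighbour. This neighbour belongs to one of the pairs in (b). By (c), one member of the pair is adjacent to an occupied $\tD$ site and is therefore vacant. The $\tF$ site between the two is also vacant, so there is a wall on a chain within distance 2 of $u$.

Every cell that is imperfect for the original $s$ and for $s'$ thus either had its hub filled, or lies close to a wall on a chain. If $\Delta_j$ is the number of such cells, then
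\begin{equation}
W_j(s)\ge W_{j+1}(s')+c\,w_\tH\Delta_j .
\end{equation}

Starting from $s^0=s$, we obtain packings $s^1,\dots,s^{k-1}$, and we set $s^k=0$. At level $k-1$ we have $-w_\tH\ge\delta$, $w_\tF\ge\delta$ and $3t_{k-1}=3\xi_k/4\ge3\delta/4$. Equation~\eqref{eq:cell} then gives $W_{k-1}\ge\delta\Delta_{k-1}/2$. Since $w_\tH\ge2\xi/3$ at levels 0 and 1, we arrive at
\begin{equation}
W_0(s)\ge c(\Delta_0+\Delta_1)+c\delta\Delta,\qquad \Delta=\sum_{j<k}\Delta_j .
\label{eq:W}
\end{equation}
A site is regular when the nearby cells at levels 0 and 1 are perfect, where for $\tH_5$ hubs we use (b). For the original configuration $n$ this gives
\begin{equation}
B\le C(\Delta_*+\Delta_0+\Delta_1).
\label{eq:B}
\end{equation}

To measure the distance from $P$, give the types $\tF,\tE,\tD,\tH$ the volumes $4$, $3+5\sqrt2$, $6+8\sqrt2$, $12+8\sqrt2$. With $\tD$ sites halved, the four cells have volumes $12+8\sqrt2$, $29+21\sqrt2$, $50+36\sqrt2$, $68+48\sqrt2$. These are $\lambda^2$ times the volumes of their hubs at the next level. The total volume $d_j$ of the sites where $s^j\ne P^j$ therefore obeys
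\begin{equation}
d_j\le\lambda^2d_{j+1}+C\Delta_j,\qquad d_0\le C\lambda^{2k}\Delta .
\label{eq:dist}
\end{equation}

\section{Gutzwiller mean-field}

We can now find the mean-field prediction for the infinite tiling. Extend a configuration in $\Lambda$ by $\nu P$, and apply Eqs.~\eqref{eq:reduce}, \eqref{eq:W} and \eqref{eq:B} with $t\to0$ along the values for which $\xi=2\xi_k$. Since $W_0(s)$ and $\En_0(\nu s)$ differ by at most $Ct|\Lambda|$, the total energy in $\Lambda$ at $J=0$ is at least $-\xi|\Lambda|/2+cB-o(|\Lambda|)$.

In a product state, let the most likely occupation of site $i$ have probability $1-a_i$. The transport parameter $\varphi_i=\langle\hat b_i\rangle$ then satisfies $|\varphi_i|^2\le4n_{\max}a_i$. Given all other occupations, rigidity allows at most one value of $n_i$ for which the surroundings of $i$ are regular. Hence $\sum_ia_i\le C\langle B\rangle$, and the Gutzwiller energy is at least
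\begin{equation}
-\xi|\Lambda|/2+(c-CJ)\langle B\rangle-o(|\Lambda|).
\end{equation}
For small $J$ the minimum per site is $-\xi/2$, and both checkerboards attain it. The method thus predicts a plateau at density $\nu/2$ with broken sublattice symmetry. By the Theorem, the density is wrong at every small $J>0$, and the symmetry breaking is absent in every lobe.

\section{Homogeneous system}
\label{sec:hom}

The mean-field insulator omits virtual tunnelling, which we now include. Write $\hat T=\hat T_0+\hat T_1$, where $\hat T_0$ contains the hops that leave $\En_0$ unchanged. Define the anti-Hermitian operator $\hat S$ by $\langle m|\hat S|n\rangle=\langle m|\hat T_1|n\rangle/[\En_0(n)-\En_0(m)]$ for the hops in $\hat T_1$, and zero otherwise. The denominators take finitely many values, so $\hat S$ is a sum of bounded local terms. As $[\hat S,\En_0]=\hat T_1$, we have
\begin{equation}
e^{J\hat S}\hat He^{-J\hat S}=\En_0+\sum_{r\ge1}\frac{J^r}{r!}\,\mathrm{ad}_{\hat S}^{\,r-1}\big(\hat T_1-r\hat T\big).
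\label{eq:SW}
\end{equation}
The first order is $-J\hat T_0$. The diagonal part of the second is $J^2\En_2$, the usual second-order energy. We set $\En=\En_0+J^2\En_2$, which has finite range.

In a regular region, a hop onto a vacant site with $q$ occupied neighbours has squared amplitude $\nu$. It costs $V(q\nu-1)-U(\nu-1)=\nu V(q-\theta)>0$. That site therefore contributes $-g_q/V$ to $\En_2$. We need the sum $Q$ of $g_q$ over the vacant sites of a packing, where $q$ is the coordination number minus the number of walls at the site. We omit sites with $q<2$, which are irregular.

Every count below is the number in $s^j$ minus the number in $P^j$. We derive identities between counts from local correspondences, valid where the nearby cells at levels $j,\dots,j+4$ are perfect. Each then holds with error $O(\Delta_j+\dots+\Delta_{j+4})$. At the top five levels every local count is $O(\Delta)$, by Eq.~\eqref{eq:dist}. We write $\simeq$ for equality up to $O(\Delta)$, uniformly in $k$. Summing the errors over levels shows that a combination obeying $X=\pm X'$ has $X\simeq0$ at every level.

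Let $m_\tF,m_\tE,m_\tD,m_\tH$ count vacant sites by type, and let $m_z$ count vacant $\tH_z$ hubs. Then $(m_5,m_6,m_7,m_8)=(m'_\tF,m'_\tE,m'_\tD,m'_\tH)$, and the rims give
\begin{equation}
\begin{gathered}
m_\tD=m_6+m_7,\qquad m_\tE=m_6+4m_7+8m_8,\\
m_\tF=-m_\tD-m_\tE .
\end{gathered}
\end{equation}
It follows that $m_\tH=m'_\tH$, and that $2m_\tD-m_\tE+4m_\tH$ changes sign between levels. Both are $\simeq0$. With $y=m_7$ we obtain
\begin{multline}
(m_\tF,m_\tE,m_\tD,m_5,m_6,m_7,m_8)\\ \simeq(-9,6,3,-3,2,1,0)\,y .
\label{eq:m}
\end{multline}
The number $L$ of walls is the sum of these counts weighted by coordination number, so $L\simeq16y$.

We next locate the walls. None touches an $\tF$ site of a perfect cell. By (b), the two bonds from $v$ to the rim of a hub $u$ above it are walls exactly when $uv$ is a wall of $G'$. Hence no wall touches an $\tH_5$ hub, which has type $\tF$ in $G'$. No wall touches an $\tH_7$ hub either, as the hub above it has type $\tH_5$ in $G'$. Every wall therefore joins an $\tE$ site to an $\tH_6$ or $\tD$ site.

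Each wall of $G'$ gives two $\tH_6\tE$ walls by (b), and one $\tD\tE$ wall by (c). Thus
\begin{equation}
L=3L'.
\end{equation}
The two $\tE$ neighbours of a $\tD$ site share an $\tF$ neighbour, so they have equal occupations. A $\tD$ site consequently has zero or two walls, and $L'/2$ of them have two.

Let $N_1$ and $N_2$ count the $\tE$ sites with one and two walls, so that $L=N_1+2N_2$. Let $N_0$ count those whose whole rhombus is vacant. The numbers of $\tH_6$ hubs with two and four walls are $N'_1$ and $N'_2$. An $\tE$ site with a $\tD$ neighbour does not contribute to $N_1$, since by (c) that neighbour and its hub neighbour have equal occupations. By (d) it does not contribute to $N_0$.

The remaining $\tE$ sites with a wall have the form $v+\e_3$ or $v+\e_6$, where $v$ is a vacant $\tH_6$ hub. Both are adjacent to the hub
\begin{equation}
\bar v=v+\e_3+\e_6=v+(\e_4+\e_5)/\lambda,
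\end{equation}
which is opposite to $v$ in its rhombus in $G'$. If $\bar v$ is occupied, then $v$ has two walls in $G'$ and both sites have one wall. If $\bar v$ is vacant, neither has exactly one. This gives $N_1=2(N'_2-N'_0)$. Moreover, the rhombus $v,v+\e_3,v+\e_6,\bar v$ is vacant exactly when the rhombus of $v$ in $G'$ is. Each is then counted twice, so $N_0=N'_0$.

Therefore $N_1+N_0-L/4$ changes sign between levels, and
\begin{equation}
N_1\simeq4y,\quad N_2\simeq6y,\quad N'_1\simeq\tfrac43y,\quad N'_2\simeq2y .
\end{equation}
Adding the wall corrections to Eq.~\eqref{eq:m}, we find
\begin{equation}
\begin{aligned}
Q\simeq y\big[&-9g_3+6g_4+2g_6+g_7\\
&+4(g_3-g_4)+6(g_2-g_4)+\tfrac83(g_3-g_5)\\
&+\tfrac43(g_4-g_6)+2(g_2-g_6)\big]=Ky/3 .
\end{aligned}
\end{equation}
Equation~\eqref{eq:m} also gives $\sum_i\chi_i(s_i-P_i)\simeq-36y$. With the value of $t$ in Eq.~\eqref{eq:t}, this proves
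\begin{equation}
\En(\nu s)=W_0(s)+O(J^2\Delta).
\end{equation}

Under the hypothesis of the Theorem, $3^k$ is comparable to $J^{-2}$, so $\lambda^{-2k}$ is comparable to $J^\sigma$. Also $\delta\gg J^2$, so the error is absorbed by Eq.~\eqref{eq:W}. Passing from $n$ to $\nu s$ changes $J^2\En_2$ by $O(J^2\Delta_*)$, which is absorbed by Eq.~\eqref{eq:reduce}. Using Eqs.~\eqref{eq:B} and \eqref{eq:dist}, we conclude that every Fock configuration obeys
\begin{equation}
\En\ge cB+\gamma d,\qquad \gamma=c\,\delta J^\sigma,
\label{eq:main}
\end{equation}
where $d$ is the number of sites at which it differs from $\nu P$.

\section{Phase diagram}
\label{sec:phase}

The stability $\gamma$ per site is much smaller than $J^3$, so the rest of Eq.~\eqref{eq:SW} cannot simply be bounded in norm. We will show that it acts as a perturbation of size $J^4$. This suffices because $\sigma<4$.

Collect the rest of Eq.~\eqref{eq:SW} into Hermitian, number-conserving terms $\hat\phi_X$ supported on connected sets $X$. An $r$-fold commutator acts on at most $Cr$ sites, and can be extended in at most $Cr$ ways. The terms of order $r$ touching a given site therefore have total norm at most $(CJ)^r$.

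Consider a term of order $r\le3$. It moves at most three atoms and has no diagonal part, because the graph is bipartite and $\En_2$ has been removed. Let $\Pi$ project onto configurations that are regular within distance 3 of its support. By rigidity the term vanishes between $\Pi$ and $\Pi$. For $r=2,3$, its expectation value is then at most
\begin{equation}
CJ^2\langle1-\Pi\rangle^{1/2}\le C\big(\eta\langle1-\Pi\rangle+J^4/\eta\big)
\end{equation}
in modulus, for any $\eta>0$. For $r=1$ the term annihilates the range of $\Pi$, since all hops there cost energy, and the bound is $CJ\langle1-\Pi\rangle$. The projectors $1-\Pi$ sum to at most $CB$.

Fix a large number $M$, which will depend only on $n_{\max}$ and the range $R$ of $\En$. Choose $\eta$ small, then the constant in Eq.~\eqref{eq:lobe} large so that $\gamma/J^4$ is large, and then $J_0$ small. Equation~\eqref{eq:main} gives
\begin{equation}
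\sum_{X\in I}M^{|X|}|\langle\hat\phi_X\rangle|\le\tfrac14\big(\langle\En\rangle+\gamma|I|\big)
\label{eq:form}
\end{equation}
for every state and every finite family $I$ of sets.

Let $\tilde H=\En+\sum_{X\subset\Lambda}\hat\phi_X$, with the configuration frozen to $\nu P$ outside $\Lambda$. We analyse it by the method of Ref.~\cite{Yarotsky}, giving the argument since that work assumes translation invariance. We only use Eq.~\eqref{eq:form} with $\frac12$ in place of $\frac14$.

Put $\tau=\gamma^{-1}\ln M$ and write $e^{-\tau\tilde H}=\sum_IF_I(1)$, where
\begin{equation}
F_I(z)=\sum_{I'\subset I}(-1)^{|I\setminus I'|}e^{-\tau(\En+\sum_{X\in I'}z_X\hat\phi_X)} .
\end{equation}
Let $\bar I$ be the union of the sets in $I$. Restrict to the invariant subspace in which the sites outside $\bar I$ that differ from $\nu P$ form a given set $Y$. For complex $|z_X|\le M^{|X|}$, the operator in brackets has real part at least $\gamma(|Y|-|I|)/2$. Hence $\|F_I(z)\|\le2^{|I|}M^{(|I|-|Y|)/2}$. As $F_I$ vanishes when any $z_X=0$, the Schwarz lemma gives
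\begin{equation}
\|F_I(1)\|\le x^{|Y|}\prod_{X\in I}x^{|X|},\qquad x=2M^{-1/2}.
\end{equation}

Now collect all terms with the same $Z=\bar I\cup Y$. This expresses $e^{-\tau\tilde H}$ as a sum of operators $A_Z$ acting on $Z$, each multiplied by the projector onto $\nu P$ outside $Z$. The number of connected sets through a site grows at most exponentially with their size, so for large $M$
\begin{equation}
\|A_Z\|\le x^{|Z|/2}\prod_{X\subset Z}\big(1+x^{|X|/2}\big)\le(2\sqrt x)^{|Z|}.
\end{equation}
We have $A_\emptyset=1$, and $A_Z$ factorises over parts of $Z$ that are more than $R$ apart.

The trace of $e^{-\ell\tau\tilde H}$ is a sum over sequences $Z_1,\dots,Z_\ell$. Regard each as a set in space and periodic time, joining points within distance $R$ and one time step. Its contribution factorises over connected components, and one with $a$ points has weight at most $[2(n_{\max}+1)\sqrt x]^a$ in modulus. For large $M$ the Koteck\'y-Preiss theorem \cite{KP} applies. It expresses the logarithm of the trace as an absolutely convergent sum over clusters of components, in which the clusters of size at least $a$ through a given point contribute at most $e^{-a}$.

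Clusters of size less than $\ell$ cannot wind around the time direction. Therefore
\begin{equation}
\ln\mathrm{Tr}\,e^{-\ell\tau\tilde H}=-\ell\tau E_\Lambda+O(\ell|\Lambda|e^{-\ell}),
\end{equation}
where $E_\Lambda$ is independent of $\ell$ and $|E_\Lambda|\le|\Lambda|/\tau$. Letting $\ell\to\infty$ shows that $E_\Lambda$ is the lowest eigenvalue, that it is non-degenerate, and that the gap is at least $1/\tau$. The same holds when all $\hat\phi_X$ are scaled by a factor in $[0,1]$. By continuity, the ground state has exactly the atom number of $\nu P$ in $\Lambda$.

Inserting local operators into the trace alters only the clusters that meet their supports. As usual \cite{Yarotsky}, expectation values then converge as $\Lambda$ grows, and connected correlations decay exponentially. The prefactors grow at most exponentially with the size of the supports, so both properties survive conjugation by $e^{J\hat S}$ for small $J$. Undoing this conjugation defines $\omega$, and the gap inequality passes to the limit.

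Every term in the expansion of $\omega$ is determined by a finite patch of the tiling, without reference to its orientation or sublattice. Hence $\omega$ has all symmetries of the tiling. Each patch is equally frequent on both sublattices, so each sublattice has density $\rho_k$. This proves (i).

For (ii), the transformed Hamiltonian of an open disc differs from $\tilde H$ by a constant and boundary terms of norm $o(|\Lambda|)$. Let $\hat O=e^{J\hat S}\sum_i\hat O_ie^{-J\hat S}$ and add $h\hat O$ to $\tilde H$. The factor of two held in reserve in Eq.~\eqref{eq:form} allows all complex $|h|\le h_0$, with $h_0$ independent of $\Lambda$. Then $E_\Lambda(h)$ is analytic and bounded by $|\Lambda|/\tau$. For small real $h$, the variational principle and Cauchy's estimate give, in any state,
\begin{equation}
h\big(\langle\hat O\rangle-\langle\hat O\rangle_0\big)\ge-C'h^2|\Lambda|-\big(\langle\tilde H\rangle-E_\Lambda\big).
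\end{equation}
Here $\langle\cdot\rangle_0$ is the ground state of $\tilde H$, and $C'$ is independent of $\Lambda$. Dividing by $|\Lambda|$, letting $\Lambda$ grow, and then taking $h\to0$ with either sign proves (ii).

Finally, the ground state energy is concave in $\mu$, so limiting densities increase with $\mu$. We apply (i) and (ii) on a slightly larger interval than $\mathcal I$. Any $\mu\in\mathcal I$ that violates Eq.~\eqref{eq:lobe} then lies between two consecutive lobes, and $\rho$ lies between their densities. This gives Eq.~\eqref{eq:deficit} and completes the proof.

At fixed $\mu$, the $k$th lobe covers the interval $J_{k+1}<J<J_k$, where
\begin{equation}
J_k=3^{\,2-k/2}\sqrt{\xi V/K},
\end{equation}
apart from end windows of relative width $O(J^{4-\sigma})$, with $4-\sigma\approx0.79$. Lowering $J$ therefore takes the gas through infinitely many distinct insulators. Their patterns have the length scale $\lambda^k$, which grows as $J^{-\sigma/2}$, so no cluster of fixed size can display the whole comb.

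\section{Position dependent system}

The sites of an optical quasicrystal do not all have the same energy \cite{Johnstone2019,Gottlob}. As a simple model of this, we add $\sum_i\epsilon_{z_i}\hat n_i$, where $z_i$ is the coordination number and $|\epsilon_z|\le AJ^2$ for a fixed $A$.

We include this term in $\En$. Its first commutator with $J\hat S$ is $O(J^3)$ and moves one atom, and the others are $O(J^4)$, so Sec.~\ref{sec:phase} applies unchanged. By Eq.~\eqref{eq:m}, its only effect in Sec.~\ref{sec:hom}, up to $O(J^2\Delta)$, is to replace $t$ by
\begin{equation}
t=\frac{KJ^2}{108V}+\frac{\nu}{36}\big(-9\epsilon_3+6\epsilon_4+2\epsilon_6+\epsilon_7\big).
\end{equation}
The Theorem therefore holds with this $t$ whenever $t\ge J^2/A$, with constants that also depend on $A$. The densities and the exponent are unaffected, and the lobes are moved by a single combination of the site energies. For $t<0$ long walls cost energy and we expect the checkerboard to return, but we have not proved this.

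\section{Conclusion}

We have shown that each strongly repulsive checkerboard plateau of the mean-field theory on the Ammann-Beenker tiling becomes an infinite comb of gapped density waves in the exact model. The comb is self-similar because the length of a wall triples under inflation. It can be controlled to all orders because this growth is faster than that of the linear size, $3>\lambda$, which is the inequality $\sigma<4$.

The result supports the suggestion of Ref.~\cite{Johnstone2019} that a varying coordination number splits density wave lobes, and shows that quantum fluctuations split them without limit. It also shows that symmetry breaking found by the Gutzwiller method on a quasicrystal need not survive, even at arbitrarily weak tunnelling. Our lattice is the infinite vertex model, and not the finite cluster of that work.

We have not estimated $J_0$, so the proof does not identify the first lobe that occurs. The nature of the narrow windows between the lobes, the regime outside Eq.~\eqref{eq:regime}, and the effect of a dipolar tail remain open.

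\end{document}
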